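\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cO{{\mathcal O}}
\def\La{\Lambda}
\def\al{\alpha}
\def\eps{\varepsilon}
\def\bi{{\boldsymbol i}}
\def\bj{{\boldsymbol j}}
\def\bp{{\boldsymbol p}}
\def\bw{{\boldsymbol w}}
\def\defect{\operatorname{def}}
\def\height{\operatorname{ht}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\cl{\operatorname{cl}}
\def\qu{\operatorname{qu}}
\def\sT{{\mathsf T}}
\def\sD{{\mathsf D}}
\def\sG{{\mathsf G}}
\def\sX{{\mathsf X}}
\def\sY{{\mathsf Y}}

\begin{document}

\title[Ariki's theorem in positive characteristic]{Ariki's categorification theorem for the linear quiver in positive characteristic}
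\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fields over which the $\mathfrak{gl}_\infty$ case of Ariki's categorification theorem is true. For a highest weight of level $l$, it holds over $K$ if and only if $K$ has characteristic zero or $l\le 2$. For each fixed highest weight of level at least three, it fails in characteristic $p$ already in a block of defect $O(\log p)$ and degree $O((\log p)^2)$. We also discuss the consequences for degenerate cyclotomic Hecke algebras and for a conjecture of Bowman and Cox.
\end{abstract}
\maketitle

\section{Introduction}

Ariki's categorification theorem \cite{A} describes the irreducible representations of cyclotomic Hecke algebras over $\C$ in terms of canonical bases. When the Hecke parameter is not a root of unity, the Lie algebra involved is $\mathfrak{gl}_\infty$. Brundan and Kleshchev \cite[Theorem 3.10]{BK3} proved the corresponding statement for the degenerate cyclotomic Hecke algebra $H_d^\La$, which is obtained from the degenerate affine Hecke algebra by imposing the relation
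$$
(x_1-m_1)\cdots(x_1-m_l)=0.
$$
Here $\La=\La_{m_1}+\cdots+\La_{m_l}$ is a dominant weight of level $l$. Their theorem identifies the Grothendieck groups of these algebras with lattices in the irreducible module $V(\La)$. Projective indecomposable modules become the canonical basis and irreducible modules become the dual-canonical basis, so the decomposition numbers of Specht modules are values of parabolic Kazhdan--Lusztig polynomials.

By \cite{BK1}, both versions are statements about the cyclotomic quiver Hecke algebras $R^\La_\al$ of the linear quiver \cite{KL,Ro}. These algebras are defined over $\Z$, so one can ask for which fields the theorem is true. The identification of the Grothendieck groups is valid over any field \cite{BK2,KK}. The question is whether the two bases are still the canonical and dual-canonical ones.

In levels one and two they are; see \cite{BS} and \cite[Appendix B]{HM}. The same is known for blocks of weight at most two in any level \cite{LR}. Kleshchev and Ram \cite[Conjecture 7.3]{KR} conjectured that the answer is always yes. Williamson \cite{W1} disproved this, and used singularities found by Polo to obtain counterexamples in every characteristic. He later showed that the torsion primes of Schubert varieties in type A grow at least exponentially with the rank \cite{W2}. Baine and Tubbenhauer \cite{BT} have recently shown that, for fixed $p$ and large rank, almost all Schubert varieties have $p$-torsion. None of these results controls the level as $p$ grows. Indeed Bowman and Cox \cite[Conjecture B]{BC} conjectured that, if the $m_j$ are distinct, the decomposition numbers agree with those in characteristic zero as soon as $p$ is large compared with $l$.

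The goal of this article is to answer the question for every $\La$ and every field. Our main result (Theorem~\ref{main}) is that \emph{the categorification theorem holds for $\La$ over a field $K$ if and only if $K$ has characteristic zero or $l\le2$}. The new part is the ``only if'', and we prove it in a quantitative form. For any $\La$ of level three and any prime $p$, the theorem fails in characteristic $p$ for a block of defect at most
$$
18\log_2p+6 .
$$
Thus exponential growth of the exceptional primes occurs already for one fixed highest weight, of the smallest possible level. In terms of the degree $d$, every prime up to $\exp(c\sqrt d)$ is exceptional, where $c>0$ depends only on $\La$. In particular the conjecture of Bowman and Cox is false in every level $l\ge3$. We point out that the introduction to \cite{BC} lists $l=3$ among the cases where the conjecture has been verified over arbitrary fields. Read as an assertion about all blocks, this is incompatible with our theorem.

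The proof follows the general strategy of \cite{W2}, which is to find a contravariant form of rank one whose value can be prescribed. Our source of such forms is the theory of $\mathfrak{sl}_3$ webs \cite{Ku} and foams \cite{Kh}, which is related to level three by skew Howe duality \cite{CKM,MPT}. The closest precedent is the web with twelve boundary points that Khovanov and Kuperberg \cite{KhK} showed not to be dual canonical. Robert \cite{R1} split off a summand of the associated module by an idempotent with denominator $2$. This is, in the language of foams, the case $p=2$, $\La=3\La_0$ of our construction. The idea of building such idempotents from a planar graph drawn on the faces of a web is also Robert's \cite{R2}. What we add is a recursive family of webs for which the form has rank one and takes an arbitrary value $N$, while the number of boundary points is $O(\log N)$. We work directly with quiver Hecke algebras, so no results about foams are needed.

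The rest of the article is organized as follows.
\begin{itemize}
\item In section 2 we work in the Fock space of level three. For each positive integer $N$ we construct two monomials whose pairing has leading coefficient one, and for which a certain divided difference is equal to $\pm N$.
\item In section 3 we recall the categorification theorem, give a short proof of the known result in levels one and two, and deduce the main theorem from a criterion for reducibility modulo $p$.
\item In section 4 we pass to all larger degrees and translate the results back to Hecke algebras.
\end{itemize}

\section{Combinatorics of the Fock space}

This section is purely combinatorial. Its outcome is Theorem~\ref{words}.

\subsection{Some notation}\label{notation}
The simple roots and fundamental weights of $\mathfrak{gl}_\infty$ are $\al_i=\delta_i-\delta_{i+1}$ and $\La_m=\sum_{i\le m}\delta_i$ for $i,m\in\Z$. Put $Q_+=\sum_i\Z_{\ge0}\al_i$, and fix
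$$
\La=\La_{m_1}+\cdots+\La_{m_l},\qquad m_1\ge\cdots\ge m_l .
$$
For $\al\in Q_+$, we write $\height(\al)$ for its height and $\defect(\al)=(\La,\al)-\frac12(\al,\al)$ for its \emph{defect}.

Let $V(\La)$ be the irreducible $U_q(\mathfrak{gl}_\infty)$-module over $\Q(q)$ with highest weight vector $v_\La$. Its weights have the form $\mu=\sum_i\mu_i\delta_i$ with $0\le\mu_i\le l$. We call $\mu_i$ the \emph{label} at the \emph{site} $i$. There is a symmetric bilinear form on $V(\La)$ with $(v_\La,v_\La)=1$ and $(F_ix,y)=(x,E_iy)$. We use balanced quantum integers $[n]=(q^n-q^{-n})/(q-q^{-1})$. If $x$ has weight $\La-\al$, $E_ix=0$ and $h=(\La-\al,\al_i)$, then
\begin{equation}\label{sl2}
(F_i^{(k)}x,F_i^{(k)}x)=\genfrac{[}{]}{0pt}{}{h}{k}(x,x),\qquad
\defect(\al+k\al_i)=\defect(\al)+k(h-k).
\end{equation}

A \emph{divided word} is a sequence $\bi=i_1^{(k_1)}\cdots i_t^{(k_t)}$ with $i_r\in\Z$ and $k_r\ge1$. We think of the \emph{syllable} $i^{(k)}$ as $k$ consecutive \emph{letters} of \emph{residue} $i$. The \emph{content} of $\bi$ is $\sum_rk_r\al_{i_r}$. Set
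$$
v_\bi=F_{i_t}^{(k_t)}\cdots F_{i_1}^{(k_1)}v_\La,\qquad
[\bi]!=\prod_r[k_r]!,\qquad \ell(\bi)=\sum_r\binom{k_r}2 .
$$
For $\bi,\bj$ of content $\al$, let
$$
g(\bj,\bi)=q^{\defect(\al)}(v_\bj,v_\bi).
$$
We say that $\bi$ is \emph{tight} if $g(\bi,\bi)\in1+q\Z[q]$.

Attach variables $y_1,\dots,y_d$ to the letters of $\bi$, and let $\partial_rf=(s_rf-f)/(y_r-y_{r+1})$, where $s_r$ exchanges $y_r$ and $y_{r+1}$. Let $\partial_\bi$ be the divided difference operator of the longest element of $S_{k_1}\times\cdots\times S_{k_t}$, and let $\eps_\bi(f)$ be the constant term of $\partial_\bi f$. Let $y^\bi$ be the monomial in which the variables of each syllable have the exponents $0,1,\dots,k-1$, in that order. Then $y^\bi$ has degree $\ell(\bi)$ and $\partial_\bi y^\bi=1$.

If $\bi$ and $\bj$ have the same content, we identify the $r$th letter of residue $i$ in $\bi$ with the $r$th letter of residue $i$ in $\bj$, and use the same variable for both. Define
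\begin{equation}\label{nu}
Q(\bj,\bi)=\prod(y_a-y_b),\qquad
\nu(\bj,\bi)=\big|\eps_\bi\big(Q(\bj,\bi)\,y^\bj\big)\big| .
\end{equation}
The product is over the pairs of letters $a,b$ whose residues differ by one, such that $a$ comes before $b$ in $\bj$ but after $b$ in $\bi$.

\subsection{The Fock space of level three}
For the rest of the section we assume that $l=3$. Realize $V(\La)$ inside the Fock space $V(\La_{m_1})\otimes V(\La_{m_2})\otimes V(\La_{m_3})$, with the comultiplication used in \cite[\S2.2]{BK3}. This space has a monomial basis indexed by column-strict tableaux with three columns. We record a tableau by the sequence $(S_i)_{i\in\Z}$, where $S_i\subseteq\{1,2,3\}$ is the set of columns containing the entry $i$. The label at site $i$ is then $|S_i|$, and $v_\La$ is given by $S_i=\{j\mid i\le m_j\}$.

The operator $F_i$ moves one element from $S_i$ to $S_{i+1}$ in all possible ways, and $E_i$ moves one back. The coefficients are powers of $q$ depending only on $S_i$, $S_{i+1}$ and the element moved. Let $W=W_0\oplus\cdots\oplus W_3$, where $W_k$ has a basis consisting of the $k$-element subsets of $\{1,2,3\}$. Then $E_i$ and $F_i$ are given by fixed operators $E$ and $F$ on $W\otimes W$, applied at the sites $i$ and $i+1$. In the same way each $W^{\otimes r}$ is a $U_q(\mathfrak{sl}_r)$-module.

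Write $k'=3-k$. The maps
\begin{equation}\label{flip}
F^{(k)}:W_k\otimes W_0\to W_0\otimes W_k,\qquad
F^{(k')}:W_3\otimes W_k\to W_k\otimes W_3
\end{equation}
just exchange the two tensor factors, and their inverses are $E^{(k)}$ and $E^{(k')}$. This holds because $F^{(n)}$ takes the highest basis vector in the $n$th tensor power of the two-dimensional $U_q(\mathfrak{sl}_2)$-module to the lowest one. We call these maps and their inverses \emph{flips}. A site with label $0$ or $3$ is \emph{inert}. We identify $W_0$ and $W_3$ with $\Q(q)$ and suppress them from tensor products, so that flips become identity maps.

For $k=1,2$ put $B_k=W_{k'}\otimes W_k$. Define
\begin{align*}
\cup&:\Q(q)\to B_k&&\text{to be $F^{(k)}$ on $W_3\otimes W_0$, or $E^{(k')}$ on $W_0\otimes W_3$},\\
\cap&:B_k\to\Q(q)&&\text{to be $E^{(k)}$, or $F^{(k')}$},\\
H&:B_k\to B_{k'}&&\text{to be $F$ if $k=1$, and $E$ if $k=2$}.
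\end{align*}
The two descriptions of $\cup$ agree, as do those of $\cap$. Indeed, the $U_q(\mathfrak{sl}_2)$-module $\bigoplus_{k=0}^3W_{k'}\otimes W_k$ is the sum of the four-dimensional irreducible module generated by $W_3\otimes W_0$ and of some two-dimensional ones, and both descriptions of $\cap$ vanish on the latter.

The first four parts of the next lemma are Kuperberg's relations \cite{Ku} in the form given by \cite{CKM}. We include the verification to fix the normalizations.

\begin{Lemma}\label{web}
The following identities hold.
\begin{itemize}
\item[(i)] $\cap\,\cup=[3]$, $\;H\cup=[2]\cup$ and $\cap H=[2]\cap$.
\item[(ii)] $H^2=1+\cup\,\cap$ on $B_1$ and on $B_2$.
\item[(iii)] $(\cap\otimes1)(1\otimes\cup)=1=(1\otimes\cap)(\cup\otimes1)$ on $W_1$ and on $W_2$.
\item[(iv)] $(1\otimes\cap\otimes1)(H\otimes H)(1\otimes\cup\otimes1)=[2]H$ on $B_1$.
\item[(v)] $F_1F_2:W_1\otimes W_2\otimes W_0\to W_0\otimes W_2\otimes W_1$ is equal to $H$.
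\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) follows from $F^2=[2]F^{(2)}$, $E^2=[2]E^{(2)}$ and the action on the four-dimensional module. Part (ii) is the relation $EF=FE+1$ on $B_1$, and the relation $FE=EF+1$ on $B_2$.

The first map in (iii) is $E_1^{(k')}F_2^{(k)}$ on $W_k\otimes W_3\otimes W_0$. The second is $E_2^{(k)}F_1^{(k')}$ on $W_3\otimes W_0\otimes W_k$. In each case the two factors commute, and in the opposite order they are flips.

The map in (iv) is $E_2F_1F_3F_2^{(2)}=[2]F_1F_3F_2$ on $W_2\otimes W_3\otimes W_0\otimes W_1$. A vector in this space has the form $F_1F_3u$ with $u\in W_3\otimes W_2\otimes W_1\otimes W_0$, where $F_1$ and $F_3$ act as flips. We have $F_1^{(2)}F_3u=0$ and $F_3^{(2)}u=0$. So two applications of the Serre relation $F_iF_2F_i=F_i^{(2)}F_2+F_2F_i^{(2)}$ give
$$
F_1F_3F_2F_1F_3u=F_1^{(2)}F_3^{(2)}F_2u .
$$
The right hand side is $Hu$ followed by two flips.

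For (v), take $u\in W_1\otimes W_2\otimes W_0$. Then $F_2u$ has labels $(1,1,1)$, so
$$
0=E_1F_1^{(2)}F_2u=F_1^{(2)}E_1F_2u-F_1F_2u .
$$
Hence $F_1F_2u=F_1^{(2)}F_2E_1u$, which is again $Hu$ followed by two flips.
\end{proof}

\subsection{Programs}
Consider a row of objects called \emph{arcs}, each of type $1$ or $2$. We allow three \emph{operations} on such a row. A \emph{toggle} changes the type of one arc. A \emph{split} replaces one arc by two neighbouring arcs of the same type as the original. A \emph{merge} replaces two neighbouring arcs of the same type by one arc of that type. A \emph{program} $\Pi$ is a finite sequence of operations, starting from a single arc of type $1$. We evaluate it in two ways.

For the \emph{quantum value} $\qu(\Pi)\in\Q(q)$, assign the space $B_k$ to an arc of type $k$, and the tensor product of these spaces to a row. Toggles, splits and merges act by
$$
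H,\qquad 1\otimes\cup\otimes1:B_k\to B_k\otimes B_k,\qquad
1\otimes\cap\otimes1:B_k\otimes B_k\to B_k .
$$
We start from the vector $\cup(1)\in B_1$, and finish by applying $\cap$ to every arc.

For the \emph{classical value} $\cl(\Pi)\in\Z$, assign the ring $A=\Z[x]/(x^3)$ to every arc. A toggle acts by the linear map $\eta$ with
$$
\eta(1)=0,\qquad\eta(x)=1,\qquad\eta(x^2)=x .
$$
A merge acts by the multiplication $m:A\otimes A\to A$. A split acts by
$$
\Delta(f)=(f\otimes1)(x^2\otimes1+x\otimes x+1\otimes x^2).
$$
We start from $1\in A$, and finish by taking the constant term in every factor.

\begin{Lemma}\label{program}
For each $N\ge1$ there is a program $\Pi_N$ with $t\le39\log_2N+6$ operations, ending with $n\le9\log_2N+3$ arcs, such that
$$
\cl(\Pi_N)=N,\qquad q^{2n}\qu(\Pi_N)\in1+q\Z[q].
$$
\end{Lemma}

\begin{proof}
By a \emph{chain} we mean a sequence of operations starting from one arc. In the resulting row we call the rightmost arc \emph{active} and the others \emph{spent}. The product $\sX\sY$ of two chains means that we perform $\sY$, and then perform $\sX$ on the active arc. Applying $\cap$, respectively the constant term, to the spent arcs, we obtain from a chain $\sX$ a map $\sX_{\qu}$ between the spaces $B_k$ and a map $\sX_{\cl}:A\to A$. Both are multiplicative in $\sX$.

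Let $\sT$ be a single toggle. Let $\sD$ be a split followed by a toggle of the left hand arc. Then $\sD_{\cl}$ is multiplication by $x$, and $\sD_{\qu}=[2]$ by Lemma~\ref{web}(i),(iii). So $\sG=\sT\sD$ satisfies
$$
\sG_{\cl}(1)=1,\qquad \sG_{\cl}(x)=x,\qquad \sG_{\qu}=[2]H .
$$
Suppose that $\sX$ takes an arc of type $1$ to an active arc of type $2$. Define a new chain $\langle\sX\rangle$ with the same property: split, perform $\sX$ on the left hand arc, toggle the right hand arc, and merge the last two arcs of the row. Thus
$$
\langle\sX\rangle_{\cl}=m(\sX_{\cl}\otimes\eta)\Delta,\qquad
\langle\sX\rangle_{\qu}=(1\otimes\cap\otimes1)(\sX_{\qu}\otimes H)(1\otimes\cup\otimes1).
$$

Now we define chains $\sY_N$ from type $1$ to type $2$. Put $\sY_1=\sG$. For $N\ge2$ write $N=ab+1$, where $a=1$ if $N$ is even and $a=2$ if $N$ is odd, and put
$$
\sY_N=\langle\sX\rangle,\qquad\text{where }\sX=\sY_a\,\sG\,\sY_b\,\sG\,\sT .
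$$
Both $\sY_a$ and $\sY_b$ are applied here to arcs of type $1$. If $\sY_N$ has $n_N$ spent arcs and $t_N$ operations, then
$$
n_1=1,\quad t_1=3,\qquad n_N=n_a+n_b+2,\quad t_N=t_a+t_b+10 .
$$
We claim that
\begin{equation}\label{Y}
(\sY_N)_{\cl}(1)=1,\qquad(\sY_N)_{\cl}(x)=Nx,\qquad(\sY_N)_{\qu}=c_NH,
\end{equation}
where $q^{2n_N-1}c_N\in1+q\Z[q]$. For $N=1$ this holds with $c_1=[2]$.

Let $N\geq2$. By induction, $\sX_{\cl}$ sends $1,x,x^2$ to $0,1,abx$. Therefore
$$
(\sY_N)_{\cl}(1)=\sX_{\cl}(x)\eta(x)=1,\qquad
(\sY_N)_{\cl}(x)=\sX_{\cl}(x^2)\eta(x)+\sX_{\cl}(x)\eta(x^2)=Nx .
$$
Also $\sX_{\qu}=[2]^2c_ac_bH^5$. Since $[2]^2=[3]+1$, Lemma~\ref{web}(i),(ii) give
$$
H^5=H+([2]+[2]^3)\cup\cap .
$$
By Lemma~\ref{web}(iv),(iii), the linear map $Z\mapsto(1\otimes\cap\otimes1)(Z\otimes H)(1\otimes\cup\otimes1)$ sends $H$ to $[2]H$ and $\cup\,\cap$ to $H$. Hence $(\sY_N)_{\qu}=c_NH$ with
$$
c_N=[2]^2\big([2]^3+2[2]\big)c_ac_b .
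$$
The lowest term of $c_N$ is $q^{-5-(2n_a-1)-(2n_b-1)}=q^{-(2n_N-1)}$. This proves the claim.

Let $\Pi_N=\sT\,\sY_N\,\sD$. It has $t=t_N+3$ operations and ends with $n=n_N+2$ arcs. By (\ref{Y}) its classical value is $\eta(Nx)=N$. Its quantum value is $[2]c_N\cap H^2\cup=[2]^3[3]c_N$, whose lowest term is $q^{-2n}$.

Finally, $n_2=4$. For odd $N\ge3$ we have $n_N=n_{(N-1)/2}+6$, and for even $N\ge4$ we have $n_N=n_{(N-2)/2}+9$. Hence $n_N\le9\log_2N+1$. The recursions also give $3t_N=13n_N-4$, and the bounds follow.
\end{proof}

\subsection{From programs to words}\label{compile}
Let $\Pi$ be any program, with $t$ operations and ending with $n$ arcs. Put $s=t+1$. We are going to attach two divided words $\bi$ and $\bj$ to $\Pi$.

In the weight $\La$, the sites $m_3+1,\dots,m_1$ have labels $1$ or $2$. Move each of these labels $s$ steps to the right by flips, starting with the rightmost one. This defines a divided word $\bp$ with $(m_1+m_2-2m_3)s$ letters, all of residue greater than $m_3$. In the weight of $v_\bp$, the $2s$ sites $m_3-s+1,\dots,m_3+s$ carry the string of labels
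$$
3\cdots3\,0\cdots0\qquad\text{($s$ of each)}.
$$
From now on we change only these sites.

A \emph{configuration} is a string of labels on these sites made up of inert labels $0$, $3$ and of pairs $(k'k)$ with $k\in\{1,2\}$. We regard such a pair as an arc of type $k$. Consider the following \emph{moves} on configurations. The residues in the third column are written as if the leftmost site displayed were the site $1$, and syllables are applied from left to right.
$$
\begin{array}{c|c|c|c}
&\text{move}&\text{syllables}&\text{operator}\\\hline
\text{(o)}&30\to(21)&1^{(1)}&\cup\\
\text{(a)}&30\to03&1^{(3)}&1\\
\text{(b)}&(k'k)0\to0(k'k)&2^{(k)}\,1^{(k')}&1\\
\text{(c)}&3(k'k)\to(k'k)3&1^{(k)}\,2^{(k')}&1\\
\text{(d)}&(21)\to(12)&1^{(1)}&H\\
\text{(e)}&(12)0\to0(21)&2^{(1)}\,1^{(1)}&H\\
\text{(f)}&3(k'k)0\to(k'k)(k'k)&1^{(k)}\,3^{(k)}\,2^{(k')}&1\otimes\cup\otimes1\\
\text{(g)}&(k'k)(k'k)\to0(k'k)3&2^{(k)}\,1^{(k')}\,3^{(k')}&1\otimes\cap\otimes1
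\end{array}
$$
The last column is the operator defined by the corresponding divided powers of the $F_i$, once inert sites are suppressed. In (a), (b) and (c) all syllables are flips. In (f) the first two are flips, and in (g) the last two are. The entry for (e) is Lemma~\ref{web}(v).

We can carry out $\Pi$ by moves. Begin with (o) at the two middle sites. This leaves $t$ inert $3$'s at the left end and $t$ inert $0$'s at the right end. Using (a) and (c), one of these $3$'s can be brought immediately to the left of any arc. Using (a) and (b), one of these $0$'s can be brought immediately to its right. This makes any toggle or split possible by (d), (e) or (f). Before a merge, sort the inert labels between the two arcs into the form $0\cdots0\,3\cdots3$ by (a), and move them out by (b) and (c). Then apply (g). Each operation uses up at most one $3$ and one $0$ from the ends, so the supply suffices. Let $\bw$ be the sequence of all syllables used, and set
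$$
\bj=\bp\,\bw .
$$

To define $\bi$, divide the letters of each residue in $\bw$ into consecutive groups of three, the last group possibly being smaller. We call the groups \emph{cells}. At a given moment a cell is \emph{open} if one or two of its letters have occurred, and \emph{complete} if three have occurred. The following statements are checked from the table by induction.
\begin{itemize}
\item[(C1)] Between moves, the open cells correspond to the arcs. An arc of type $k$ at the sites $i,i+1$ corresponds to a cell of residue $i$ of which $k$ letters have occurred.
\item[(C2)] Move (o) opens a cell, move (a) consists of a whole cell, and move (d) adds a second letter to an open cell. Each of the other moves first opens the cells of its new arcs and then completes the cells of its old arcs, using one syllable for each cell. Within such a move, the residue of every new cell differs by one from that of every old cell.
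\item[(C3)] If we replace every arc by $30$, then the effect of each move is to change $30$ into $03$ at the sites $i,i+1$, for each cell of residue $i$ that it completes.
\end{itemize}
Let $\bi$ consist of $\bp$, then a syllable $i^{(3)}$ for each complete cell of residue $i$, in order of completion, and finally a syllable $i^{(k)}$ for each of the $n$ cells that remain open, of residue $i$ with $k$ letters. The words $\bi$ and $\bj$ have the same content $\al$. Under the identification of letters in \S\ref{notation}, the syllables of $\bi$ after $\bp$ are exactly the cells.

\begin{Lemma}\label{forms}
We have $\defect(\al)=2n$, $(v_\bi,v_\bi)=[3]^n$ and $(v_\bj,v_\bi)=\qu(\Pi)$. Moreover $\bw$ has at most $3s^2$ letters, and at most $3s$ of any one residue.
\end{Lemma}

\begin{proof}
By (C3), all syllables of $\bi$ except the last $n$ act as flips. They take $v_\La$ to a monomial basis vector $v_*$. By (\ref{sl2}), $(v_*,v_*)=1$ and the defect at this point is zero. Each of the last $n$ syllables is applied to its own pair of sites, which has labels $30$. By (\ref{sl2}) again, each multiplies the norm by $[3]$ and adds $2$ to the defect.

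Moving these $n$ divided powers across the form, we see that $(v_\bj,v_\bi)$ is the coefficient of $v_*$ in the vector obtained from $v_\bj$ by applying $\cap$ to each arc. By the last column of the table, this is $\qu(\Pi)$.

Starting from $s$ threes followed by $s$ zeros, one can change $30$ into $03$ at most $s^2$ times, and at most $s$ times at a given pair of sites. By (C3), this bounds the number of cells, since each open cell provides one further such change.
\end{proof}

\begin{Lemma}\label{integral}
We have $\nu(\bj,\bi)=|\cl(\Pi)|$.
\end{Lemma}

\begin{proof}
First we find $Q(\bj,\bi)$. Let $a,b$ be a pair of letters contributing to (\ref{nu}). Neither belongs to $\bp$. Say that $b$ lies in the cell $u$ and $a$ in the cell $u'$, so that $u$ precedes $u'$ in $\bi$. By (C1), the residues of two cells that are open between moves differ by at least two. In particular $u$ is eventually completed, and $u'$ is open at that moment. The move that completes $u$ starts either from an arc belonging to $u$ or from two inert sites. In both cases no open cell has residue adjacent to that of $u$ before the move. So $u'$ is opened by this very move. Together with (C2), this shows that
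$$
Q(\bj,\bi)=\prod_{(u,u')}Q_{u,u'},\qquad Q_{u,u'}=\prod_{a,b}(y_a-y_b).
$$
Here $(u,u')$ runs over the pairs consisting of an old and a new cell of the same move, $a$ runs over the first syllable of $u'$ in $\bj$, and $b$ runs over the last syllable of $u$ in $\bj$.

The functional $\eps_\bi$ is a tensor product of functionals, one for each syllable of $\bi$. The syllables of $\bp$ and the cells coming from (a) do not occur in $Q(\bj,\bi)$, and each contributes the factor $1$. Let $u$ be any other cell, and denote its variables by $z_1,z_2,\dots$ in order. Its functional $\eps_u$ vanishes on the ideal generated by the symmetric polynomials in these variables without constant term, so we may calculate modulo that ideal. Put $\xi=z_1$, and put $\zeta=z_1+z_2$ if $u$ has at least two letters. If $u$ is complete, then
$$
z_2+z_3\equiv-\xi,\qquad z_2z_3\equiv\xi^2,\qquad z_3\equiv-\zeta,\qquad z_1z_2\equiv\zeta^2 .
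$$
The last congruence also holds if $u$ has two letters, both sides being zero. Write $\delta(x,x')=x^2+xx'+x'^2$, and use primes for the variables of $u'$. For the moves (b), (c), (f) and (g) we obtain
$$
Q_{u,u'}\equiv
\begin{cases}
(z_1'-z_2)(z_1'-z_3)\equiv\delta(\xi,\xi')&\text{if }k=1,\\
(z_1'-z_3)(z_2'-z_3)\equiv\delta(\zeta,\zeta')&\text{if }k=2.
\end{cases}
$$
For the move (e) we obtain $Q_{u,u'}=z_1'-z_3\equiv\zeta+\xi'$.

Let $\int_x$ denote the operation of taking the coefficient of $x^2$. For a complete cell, $\eps_u(z_1^{r_1}z_2^{r_2}z_3^{r_3})$ is the sign of $(r_1,r_2,r_3)$ if this is a permutation of $(0,1,2)$, and is zero otherwise. The way $u$ is cut into syllables of $\bj$ determines its contribution to $y^\bj$. There are six possibilities, and for a polynomial $f$ we find the following.
$$
\begin{array}{c|l}
\text{sizes of syllables}&\\\hline
1,2&\eps_u(f(\xi)z_3)=\int_\xi f\\
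2,1&\eps_u(f(\zeta)z_2)=\int_\zeta f\\
1,1,1&\eps_u(f(\xi,\zeta))=-\int_\xi\int_\zeta(\xi+\zeta)f\\
1&\eps_u(f(\xi))=f(0)\\
2&\eps_u(f(\zeta)z_2)=f(0)\\
1,1&\eps_u(f(\xi))=-\big(\int_\xi(\xi+\zeta)f\big)\big|_{\zeta=0}
\end{array}
$$
For example, the third line holds because $\xi^2\zeta\equiv-z_1^2z_3$ and $\xi\zeta^2\equiv z_1z_3^2$ both have value $-1$, while all other monomials in $\xi,\zeta$ have value zero. The third and sixth lines are the cells that undergo the move (d).

Now give each arc produced by a move the variable $\xi$ or $\zeta$ of its cell, according to whether its type is $1$ or $2$, and regard these variables as independent. We have shown that, up to sign, $\eps_\bi(Q(\bj,\bi)y^\bj)$ is computed by the following rule. Take the product of a factor $x+x'$ for each move (d) or (e), and a factor $\delta(x,x')$ for each pair of an old and a new arc in a move (b), (c), (f) or (g). Here $x$ is the old variable and $x'$ is the new one. Then apply $\int$ in the variable of each arc that is consumed by a move, and set the variables of the $n$ final arcs equal to zero.

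We may work modulo the cubes of all the variables, and take the moves in order. For $f\in A$ we have
$$
\textstyle\int_xf(x)\delta(x,x')=f(x'),\qquad\int_xf(x)(x+x')=\eta(f)(x').
$$
So (b) and (c) act as the identity, (d) and (e) act as $\eta$, (f) acts as $\Delta$, and (g) acts as $m$. The result is $\cl(\Pi)$.
\end{proof}

\begin{Theorem}\label{words}
Suppose that $l=3$ and $N\ge1$, and put $\sigma=39\log_2N+7$. There are divided words $\bi,\bj$ of the same content $\al$ such that
\begin{itemize}
\item[(i)] $\bi$ is tight, $g(\bj,\bi)\in1+q\Z[q]$ and $\nu(\bj,\bi)=N$;
\item[(ii)] $\defect(\al)\le18\log_2N+6$ and $\height(\al)\le3\sigma^2+(m_1+m_2-2m_3)\sigma$;
\item[(iii)] $(\La_m,\al)\le3\sigma$ for all $m\le m_3$.
\end{itemize}
\end{Theorem}

\begin{proof}
Apply Lemmas~\ref{forms} and \ref{integral} to the program $\Pi_N$ of Lemma~\ref{program}, for which $s\le\sigma$. The word $\bi$ is tight because $g(\bi,\bi)=(1+q^2+q^4)^n$.
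\end{proof}

\begin{Remark}
For $N=2$ we have $n=6$ and $\qu(\Pi_2)=[2]^7[3]([2]^3+2[2])$. If the maps $\cup$, $\cap$ and $H$ are drawn as webs, $\Pi_2$ becomes a hexagon surrounded by six hexagons. This is the web of \cite{KhK}, and the value $\cl(\Pi_2)=2$ agrees with the foam calculation in \cite{R1}.
\end{Remark}

\section{The categorification theorem over an arbitrary field}

We now allow $\La$ to have any level $l$.

\subsection{Cyclotomic quiver Hecke algebras}
Let $\al\in Q_+$ have height $d$, and let $K$ be a commutative ring. The $K$-algebra $R^\La_\al(K)$ has generators $y_1,\dots,y_d$, $\psi_1,\dots,\psi_{d-1}$ and $e(\bi)$, the last indexed by the words $\bi=(i_1,\dots,i_d)$ of content $\al$. The $e(\bi)$ are orthogonal idempotents with sum $1$. The $y_r$ commute with each other and with the $e(\bi)$. We have $\psi_re(\bi)=e(s_r\bi)\psi_r$, and $\psi_r\psi_s=\psi_s\psi_r$ for $|r-s|>1$. The remaining relations are as follows, where $f$ is any polynomial in the $y$'s:
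\begin{align}
\psi_rf\,e(\bi)&=\big((s_rf)\psi_r+\delta_{i_r,i_{r+1}}\partial_rf\big)e(\bi),\label{slide}\\
\psi_r^2e(\bi)&=
\begin{cases}
0&\text{if }i_{r+1}=i_r,\\
\pm(y_{r+1}-y_r)e(\bi)&\text{if }i_{r+1}=i_r\pm1,\\
e(\bi)&\text{otherwise,}
\end{cases}\label{square}\\
(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bi)&=
\begin{cases}
\pm e(\bi)&\text{if }i_{r+2}=i_r,\ i_{r+1}=i_r\pm1,\\
0&\text{otherwise,}
\end{cases}\notag\\
y_1^{(\La,\al_{i_1})}e(\bi)&=0.\notag
\end{align}
The algebra is graded by $\deg y_r=2$ and $\deg\psi_re(\bi)=-(\al_{i_r},\al_{i_{r+1}})$. It has an anti-automorphism $*$ fixing the generators, which gives a duality on graded modules.

We use some standard facts from \cite[\S\S2.3, 2.5, 3.2]{KL}. Each graded piece of $R^\La_\al(K)$ is a finitely generated $K$-module. Suppose that $K$ is a field. Then $R^\La_\al(K)$ is finite dimensional. Its irreducible modules are absolutely irreducible and can be graded, and each is self-dual after a suitable shift. For a divided word $\bi$, let $e(\bi)$ be the idempotent of the underlying word. There is a graded projective module $P(\bi)$ such that $R^\La_\al(K)e(\bi)$ is a direct sum of shifts of $P(\bi)$ with graded multiplicity $[\bi]!$. Thus
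\begin{equation}\label{hom}
\dim_qe(\bi)M=[\bi]!\,\dim_q\Hom(P(\bi),M)
\end{equation}
for every finite dimensional graded module $M$.

\subsection{Grothendieck groups}
Let $V(\La)_\Z$ be the lattice spanned by the vectors $v_\bi$ at $q=1$, and let $V(\La)_\Z^*$ be its graded dual with respect to the form. The following theorem collects the known results that we need.

\begin{Theorem}\label{known}
Let $K$ be a field.
\begin{itemize}
\item[(i)] $\dim_q\Hom(P(\bj),P(\bi))=g(\bj,\bi)$ for divided words of the same content.
\item[(ii)] Forgetting gradings, the map $[P(\bi)]\mapsto v_\bi$ identifies the Grothendieck group of finitely generated projective modules over $\bigoplus_\al R^\La_\al(K)$ with $V(\La)_\Z$.
\item[(iii)] If $K$ has characteristic zero, the classes of the projective indecomposable modules are the canonical basis vectors at $q=1$.
\end{itemize}
\end{Theorem}

\begin{proof}
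For (i) and (ii) see \cite[Theorems 4.18 and 4.20]{BK2} or \cite{KK}. The dimension formula is stated in the present form, for undivided words, in \cite[Proposition 3.3]{OP}. Part (iii) is the theorem of \cite{A} and \cite[Theorem 3.10]{BK3}, transported by the isomorphism of \cite{BK1}.
\end{proof}

Dualizing (ii), the Grothendieck group of finite dimensional modules is identified with $V(\La)^*_\Z$. The class $[M]$ is determined by the \emph{formal character} of $M$, that is, by the numbers $\dim e(\bi)M$. Let $e_iM$ be the sum of the spaces $e(\bi)M$ over the words ending in $i$, which is an $R^\La_{\al-\al_i}(K)$-module. The exact functor $e_i$ acts on $V(\La)^*_\Z$ as the Chevalley generator $e_i$.

We say that \emph{the categorification theorem holds for $(\La,\al)$ over $K$} if the conclusion of (iii) is true for $R^\La_\al(K)$. Equivalently, the classes of its irreducible modules are the dual-canonical basis vectors of weight $\La-\al$. This depends only on the characteristic of $K$.

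Let $p$ be a prime and $\cO=\Z_{(p)}$. An irreducible graded $R^\La_\al(\Q)$-module $L$ contains a graded $R^\La_\al(\cO)$-lattice $M$, for instance the one generated by a non-zero homogeneous vector. The module $M/pM$ has the same formal character as $L$. So it is irreducible exactly when $[L]$ is the class of an irreducible $R^\La_\al(\F_p)$-module. If it is not irreducible, we say that $L$ is \emph{reducible modulo $p$}. In that case the categorification theorem fails for $(\La,\al)$ in characteristic $p$.

\subsection{Levels one and two}
If $\bi$ is tight, then by Theorem~\ref{known}(i) the algebra $\End(P(\bi))$ is non-negatively graded and one dimensional in degree zero. Hence $P(\bi)$ is indecomposable over every field. This gives a quick proof of the result from \cite{BS,HM} quoted in the introduction. The fact that the canonical basis in level two consists of monomials goes back to \cite{LM}.

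\begin{Lemma}\label{two}
If $l\le2$, the categorification theorem holds for all $(\La,\al)$ over every field.
\end{Lemma}

\begin{proof}
We show by induction on $\height(\al)$ that for every irreducible $R^\La_\al(K)$-module $L$ there is a tight $\bi$ with $e(\bi)L\ne0$. It follows that the projective indecomposable modules are the $P(\bi)$ with $\bi$ tight, so their classes do not depend on $K$.

The case $\al=0$ is clear. Otherwise choose $i$ with $e_iL\ne0$. Put $\mu=\La-\al$ and $k=\min(l-\mu_i,\mu_{i+1})$, so that $k\in\{1,2\}$. If $k=2$ then $(\mu,\al_i)=-2$, so $e_i^2[L]\ne0$. Thus $e_i^kL\ne0$ in both cases. By induction there is a tight $\bi'$ with $e(\bi')e_i^kL\ne0$. Then $\bi=\bi'\,i^{(k)}$ satisfies $e(\bi)L\ne0$, and in particular $g(\bi,\bi)\neq0$. Since $\mu+(k+1)\al_i$ is not a weight of $V(\La)$, we have $E_iv_{\bi'}=0$. Now (\ref{sl2}) shows that $\bi$ is tight.
\end{proof}

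\subsection{A criterion for reducibility}
A bilinear form $\beta$ on a graded module is \emph{contravariant} if $\beta(hx,y)=\beta(x,h^*y)$ for all $h$ in the algebra, and it pairs degree $r$ only with degree $-r$.

\begin{Lemma}\label{nil}
Let $M$ be a graded $R^\La_\al(\cO)$-module, free of finite rank over $\cO$, with a perfect contravariant form $\beta$. Let $\bi$ be a divided word. Suppose that $e(\bi)M$ is zero in degrees below $-\ell(\bi)$, and is free on one generator $u$ in degree $-\ell(\bi)$. Then there is $c\in\cO^\times$ such that
$$
\beta(u,fu)=c\,\eps_\bi(f)
$$
for all homogeneous polynomials $f$ of degree $\ell(\bi)$ in the $y$'s.
\end{Lemma}

\begin{proof}
If the $r$th and $(r+1)$th letters lie in the same syllable, then $\psi_ru=0$ for reasons of degree. By (\ref{slide}), $\psi_rfu=(\partial_rf)u$ for every polynomial $f$. Let $\psi_0$ be the product of the $\psi_r$ along a reduced expression of the longest element used to define $\partial_\bi$. Then $\psi_0e(\bi)$ is fixed by $*$, and $\psi_0fu=(\partial_\bi f)u$. In particular $u=\psi_0y^\bi u$. So for $f$ of degree $\ell(\bi)$,
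$$
\beta(u,fu)=\beta(y^\bi u,\psi_0fu)=\beta(y^\bi u,u)\,\eps_\bi(f).
$$
As $\beta$ is perfect, the degree $\ell(\bi)$ part of $e(\bi)M$ is free on one generator $u^\vee$ with $\beta(u^\vee,u)=1$. Write $y^\bi u=cu^\vee$. Then $u=c\,\psi_0u^\vee$, so $c$ is a unit.
\end{proof}

\begin{Lemma}\label{criterion}
Let $\bi,\bj$ be divided words of content $\al$ such that $\bi$ is tight, $g(\bj,\bi)\in1+q\Z[q]$ and $N=\nu(\bj,\bi)\ne0$. Let $L$ be the irreducible head of $P(\bi)$ over $\Q$. Then $L$ is reducible modulo every prime that divides $N$ to an odd power.
\end{Lemma}

\begin{proof}
We have $\dim_q\Hom(P(\bi),L)=1$, so $\dim_qe(\bi)L=[\bi]!$ by (\ref{hom}). This is invariant under $q\mapsto q^{-1}$, so $L$ is self-dual without any shift. Thus it has a non-degenerate contravariant form $\beta$. Since $L$ is a quotient of $P(\bi)$, we also have the coefficientwise inequality
\begin{equation}\label{bound}
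\dim_qe(\bj)L\le[\bj]!\,g(\bj,\bi)\in q^{-\ell(\bj)}(1+q\Z[q]).
\end{equation}

Let $M$ be a graded lattice in $L$, and suppose that $M/pM$ is irreducible. Scale $\beta$ so that $\beta(M,M)=\cO$. The radical of the induced form on $M/pM$ is a proper submodule, so it is zero and $\beta$ is perfect on $M$. Let $u$ generate the degree $-\ell(\bi)$ part of $e(\bi)M$. Lemma~\ref{nil} applies to $\bi$ and $u$.

Choose a shortest sequence of adjacent transpositions that rearranges the letters of $\bi$ into their order in $\bj$, and let $\psi$ be the corresponding product of the $\psi_r$. It exchanges each pair of letters that are in opposite orders in $\bi$ and $\bj$ exactly once. Such letters have different residues. Put $Q=Q(\bj,\bi)$, and index the variables by letters as in \S\ref{notation}. Then (\ref{slide}) and (\ref{square}) give
$$
\psi^*\,y^\bj\,\psi\,e(\bi)=\pm Q\,y^\bj e(\bi).
$$
The degree of $\psi e(\bi)$ is the number of factors of $Q$. This number is $\ell(\bi)-\ell(\bj)$, because $Qy^\bj$ is homogeneous and $\eps_\bi(Qy^\bj)\ne0$. So $\psi u\in e(\bj)M$ has degree $-\ell(\bj)$, and by Lemma~\ref{nil},
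\begin{equation}\label{first}
\beta(\psi u,y^\bj\psi u)=\pm\beta(u,Qy^\bj u)\in N\cO^\times .
\end{equation}

In particular $\psi u\ne0$. Together with (\ref{bound}), this shows that Lemma~\ref{nil} also applies to $\bj$. Let $u'$ generate the degree $-\ell(\bj)$ part of $e(\bj)M$, and write $\psi u=bu'$ with $b\in\cO$. As $\eps_\bj(y^\bj)=1$, we get
$$
\beta(\psi u,y^\bj\psi u)=b^2\beta(u',y^\bj u')\in b^2\cO^\times .
$$
Comparing with (\ref{first}), the exponent of $p$ in $N$ is even.
\end{proof}

\subsection{The main theorem}
We can now put the two sections together.

\begin{Theorem}\label{main}
Let $\La$ be a dominant weight of level $l$.
\begin{itemize}
\item[(i)] The categorification theorem holds over a field $K$ for all $(\La,\al)$, $\al\in Q_+$, if and only if $K$ has characteristic zero or $l\le2$.
\item[(ii)] Suppose that $l\ge3$ and $N\ge1$, and put $\sigma=39\log_2N+7$. There are $\al\in Q_+$ with
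\begin{align*}
\defect(\al)&\le18\log_2N+6+3(l-3)\sigma,\\
\height(\al)&\le3\sigma^2+(m_1+m_2-2m_3)\sigma,
\end{align*}
and an irreducible $R^\La_\al(\Q)$-module that is reducible modulo every prime dividing $N$ to an odd power.
\end{itemize}
In particular, if $l\ge3$, the theorem fails in characteristic $p$ for some $\al$ of defect $O(\log p)$ and height $O((\log p)^2)$, and any finite set of primes is exceptional for a single irreducible module.
\end{Theorem}

\begin{proof}
For $l=3$, part (ii) follows from Theorem~\ref{words} and Lemma~\ref{criterion}. For $l>3$, apply this case to $\La'=\La_{m_1}+\La_{m_2}+\La_{m_3}$. Over any ring, $R^{\La'}_\al$ is a quotient of $R^\La_\al$. So the module obtained is an irreducible $R^\La_\al(\Q)$-module, and it is reducible modulo the same primes. Replacing $\La'$ by $\La$ increases the defect by $\sum_{j>3}(\La_{m_j},\al)$, which is at most $3(l-3)\sigma$ by Theorem~\ref{words}(iii).

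The ``if'' part of (i) is Theorem~\ref{known}(iii) and Lemma~\ref{two}. The ``only if'' part is (ii) with $N=p$. For the last assertion, take $N$ to be the product of the given primes.
\end{proof}

\section{Consequences for Hecke algebras}

\subsection{Larger degrees}
First we check that an exceptional prime remains exceptional as the degree grows.

\begin{Lemma}\label{up}
If $R^\La_\al(\Q)$ has an irreducible module $L$ that is reducible modulo $p$, then so does $R^\La_{\al+\al_i}(\Q)$ for some $i$.
\end{Lemma}

\begin{proof}
Put $\mu=\La-\al$, and let $i$ be the largest site with $\mu_i\ne0$. The coefficient of $\al_i$ in $\al$ is the sum of the labels of $\mu$ at the sites beyond $i$, minus the same sum for $\La$. It is therefore zero, so a word of content $\al+\al_i$ has only one letter of residue $i$. By \cite[\S3.2]{KL}, if $L'$ is irreducible and $e_i^2L'=0$, then $e_iL'$ is irreducible or zero. This applies to every irreducible module over $R^\La_{\al+\al_i}(K)$, for any field $K$.

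Since $(\mu,\al_i)=\mu_i>0$, the Chevalley generator $e_i$ maps the $(\mu-\al_i)$-weight space of $\Q\otimes V(\La)^*_\Z$ onto its $\mu$-weight space. Hence $L\cong e_iL'$ for some irreducible $R^\La_{\al+\al_i}(\Q)$-module $L'$. Let $M'$ be a graded lattice in $L'$. If $M'/pM'$ were irreducible, then so would be $e_i(M'/pM')$. But this is a reduction of $L$ modulo $p$.
\end{proof}

\begin{Theorem}\label{degree}
Suppose that $l\ge3$. There is $c=c(\La)>0$ with the following property. For every $d$ and every prime $p\le\exp(c\sqrt d)$, the categorification theorem fails in characteristic $p$ for $(\La,\al)$, for some $\al$ of height $d$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{main}(ii), there is $C=C(\La)$ such that for every prime $p$ some irreducible module of height at most $C(\log p)^2$ is reducible modulo $p$. Take $c=C^{-1/2}$ and apply Lemma~\ref{up} repeatedly.
\end{proof}

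\subsection{Degenerate cyclotomic Hecke algebras}
Let $H_d^\La(K)$ be the degenerate cyclotomic Hecke algebra over $K$. If $K$ has characteristic $p$, the main theorem of \cite{BK1} identifies it with the sum of the cyclotomic quiver Hecke algebras of height $d$ for the cyclic quiver $\Z/p\Z$, compatibly with formal characters. The residues that occur in its modules are those of boxes in multipartitions of $d$. They come from the interval
$$
[\,m_l-d+1,\ m_1+d-1\,].
$$
If $p\ge2d+m_1-m_l$, this interval embeds in $\Z/p\Z$ as a full subquiver. Comparing presentations, we then have
$$
H_d^\La(K)\cong\bigoplus_{\height(\al)=d}R^\La_\al(K),
$$
just as in characteristic zero. For such $p$ the group algebra $KS_d$ is semisimple, and the Specht modules have the same formal characters as over $\C$. As the decomposition matrix is unitriangular, it determines the irreducible formal characters, and conversely. So Lemma~\ref{two} and Theorem~\ref{degree} give the following.

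\begin{Corollary}
Let $p\ge2d+m_1-m_l$ be a prime. If $l\le2$, then $H_d^\La(\F_p)$ and $H_d^\La(\C)$ have the same decomposition matrix. If $l\ge3$, their decomposition matrices are different whenever $p\le\exp(c(\La)\sqrt d)$.
\end{Corollary}

In particular, in any level $l\ge3$, no lower bound on $p$ that is polynomial in $d$ makes \cite[Theorem 3.10]{BK3} true in characteristic $p$.

\subsection{The conjecture of Bowman and Cox}
By \cite{BK1}, the non-degenerate cyclotomic Hecke algebra over $K$, with Hecke parameter of infinite order and cyclotomic parameters given by $\La$, is isomorphic to $\bigoplus_{\height(\al)=d}R^\La_\al(K)$. So Theorems~\ref{main} and \ref{degree} apply to it directly.

Conjecture B of \cite{BC} concerns the diagrammatic Cherednik algebras, which are quasi-hereditary covers of these Hecke algebras. It asserts that, if the $m_j$ are distinct and $p\gg l$, then the decomposition numbers are the parabolic Kazhdan--Lusztig polynomials that occur in characteristic zero. The decomposition matrix of the Hecke algebra is a submatrix of that of its cover. Hence the conjecture implies that the categorification theorem holds in characteristic $p$. By Theorem~\ref{main}, this is false for every $\La$ of level at least three and every prime $p$.

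\begin{Remark}
For given $\La$ and $d$ only finitely many primes are exceptional. Our results give only a lower bound for the largest of them. We do not know whether it grows faster than $\exp(O(\sqrt d))$.
\end{Remark}

\end{document}
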